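# A short proof of the Jia–Li–Li theorem on the Monge–Ampère equation in a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Li and Li proved that a convex function on a half space that solves $\det D^2u=1$ outside a bounded set, has quadratic boundary values and grows quadratically, differs from a quadratic polynomial by $O(x_n/|x|^n)$. We give a short proof of the full theorem. One application of the comparison principle, evaluated at one point, gives the whole asymptotic polynomial with a bounded error. One barrier then gives the sharp rate.

## 1. Introduction

Let $n\ge2$, $H=\{x=(x',x_n)\in\mathbb R^n:x_n>0\}$ and $B_r^+=B_r\cap H$. Estimates are understood to hold at points of $\overline H$. As in [7, Definition 2.1], viscosity solutions are convex and right-hand sides are continuous.

**Theorem** (Jia–Li–Li [7, Theorem 1.1]). *Let $p$ be a quadratic polynomial with $D^2p>0$. Let $0\le f\in C(H)$, and suppose that $K=\overline{\{f\ne1\}}$ lies in $\overline B_{R_0}$. Let $u\in C(\overline H)$ be a convex viscosity solution of*
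$$\det D^2u=f\ \text{ in }H,\qquad u=p\ \text{ on }\partial H,$$
*and suppose that, for some $0<\mu\le\frac12$,*
$$\mu|x|^2\le u(x)\le\mu^{-1}|x|^2\qquad\text{for }|x|\ge R_0.\tag{1}$$
*Then $u\in C^\infty(\overline H\setminus K)$, and there is a quadratic polynomial $Q$ with $D^2Q>0$ and $\det D^2Q=1$ such that*
$$|u-Q|\le C\frac{x_n}{|x|^n},\qquad |D^k(u-Q)|\le\frac{C_k}{|x|^{n-1+k}}\qquad\text{for }|x|\ge R,\ k\ge1.\tag{2}$$
*Here $C$ and $R$ depend only on $n,\mu,R_0$, and $C_k$ depends also on $k$.*

### Previous work

This is the half-space analogue of a theorem of Caffarelli and Li [2]. The case $f\equiv1$ is Savin's Liouville theorem [13]. Ma and Jia [11] later weakened the growth hypothesis, and finer expansions appear in [8, 10].

I know of two routes to the theorem. Both start from Savin's Pogorelov estimate in half domains [12].

* **Jia, Li and Li [7]** follow [2]. They normalize the sections of $u$ at dyadic heights and show that the normalizing matrices converge. This gives the quadratic part of $Q$, with error $O(|x|^{2-1/10})$. To find the linear part and the rate, they develop an asymptotic theory for linear equations in exterior half-space domains. They apply it to the tangential derivatives, then to the normal derivative, and then to $u-Q$.
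* **Li and Liu [8]** (2026) deduce the asymptotics from a theorem on uniformly elliptic equations. They prove a Liouville theorem for linear equations by the boundary Harnack principle and apply it to the tangential derivatives. They recover the limit of $u_{nn}$ from the equation. For the linear part and the rate they use the linear theory of [7].

### What is new

The new contribution is the proof, and chiefly Lemma 1. We solve $\det D^2v_r=1$ in $B_r^+$ with the boundary values of $u$, and take the second-order Taylor polynomial of $v_r$ at $0$. Its only uncontrolled coefficient is the normal slope $b_r$. The comparison principle, evaluated at the point $2e_n$, gives
$$2|b_r|-C\le|b_r|+C.$$
So $b_r$ is bounded, and $|u-Q|\le C$ follows at once.

Starting from a bounded error, one barrier suffices for the decay. There is no iteration over sections, no Harnack or boundary Harnack argument, and no study of the limits of derivatives of $u$.

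Comparison with Dirichlet solutions on large domains is a familiar device. It is used in [2, 7], for uniformly elliptic exterior problems in [9], and for linear equations with linear growth in [8, Theorem 2.2]. In the last case a barrier bounds the slope. Under quadratic growth, scaling only gives $|b_r|\le Cr$. The inequality above is what allows us to work with $u$ itself.

We use no lemma proved in [7] or [8], and no Liouville theorem. Besides classical facts, the only input is Savin's local estimate, which both earlier routes also use. Sections 3 and 4 prove (2). Section 5, which does not use (2), proves smoothness outside $K$.

## 2. Tools

From now on, a *solution* means a convex viscosity solution of $\det D^2v=1$. This is the same as an Alexandrov solution [5, Chapter 1]. We use John's lemma, the linear maximum principle, Schauder estimates [4], and the following three facts.

**Existence** [6]. If $\Omega$ is a bounded convex domain and $g\in C(\overline\Omega)$ is convex, there is a solution $v\in C(\overline\Omega)$ with $v=g$ on $\partial\Omega$.

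**Comparison** [5, Chapter 1]. If $v_1,v_2\in C(\overline U)$ are solutions in a bounded open set $U$, then $\sup_U|v_1-v_2|\le\sup_{\partial U}|v_1-v_2|$.

**Pogorelov estimates.** Let $v\in C(\overline\Omega)$ be a solution in a convex domain $\Omega$, and let $0<\sigma<1$. Assume one of the following.

* (a) $B_\sigma\subset\Omega\subset B_{1/\sigma}$, and $v=1$ on $\partial\Omega$.
* (b) $B_\sigma^+\subset\Omega\subset B^+_{1/\sigma}$, $v=q$ on $\{q\le1\}\cap\partial H\subset\partial\Omega$, and $v=1$ on the rest of $\partial\Omega$. Here $q$ is a quadratic form with $\sigma|x'|^2\le q(x')\le\sigma^{-1}|x'|^2$.

Then $\|v\|_{C^{3,1}(\overline\Omega\cap B_c)}\le1/c$ for some $c=c(n,\sigma)>0$.

Case (a) is classical [3, Chapter 3], and case (b) is Savin's [12, Theorem 6.4]. We use both in the following form.

> **(P)** Let $G$ be $B_1$ or $B_1^+$, and let $0<\kappa<1$. Let $v\in C(\overline G)$ be a solution with $v(0)=0$ and $\kappa|x|^2\le v\le\kappa^{-1}|x|^2$ on $\partial G$. If $G=B_1^+$, assume that $v$ is a quadratic form on the flat part of $\partial G$. Then $v$ is smooth on $\overline G\cap\overline B_c$, and $|D^kv|\le C_k$ there for every $k$. Here $c=c(n,\kappa)\in(0,1)$ and $C_k=C_k(n,\kappa)$.

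Indeed, convexity gives $v(x)\le|x|/\kappa$, so $\{v<\kappa\}$ contains $\kappa^2G$. Apply (a) or (b) to $\kappa^{-1}v(\sqrt\kappa\,x)$ on the set where this function is less than $1$. The equation is then uniformly elliptic near $0$, and the usual Schauder bootstrap bounds the higher derivatives.

**Normalization.** Call a constant *universal* if it depends only on $n,\mu,R_0$. In Sections 3 and 4 all constants are universal, except that $C_k$ may depend also on $k$.

Write $p(x',0)=q(x')+\ell(x')$, with $q$ a quadratic form and $\ell$ affine. Letting $|x'|\to\infty$ in (1) gives $\mu|x'|^2\le q\le\mu^{-1}|x'|^2$. Then (1) on $\{|x'|=R_0\}$ shows that the coefficients of $\ell$ are universally bounded. So $u-\ell$ satisfies (1) with $\mu/2$ in place of $\mu$ and with a larger universal $R_0$. Passing to $R_0^{-2}(u-\ell)(R_0x)$, we may assume
$$R_0=1,\qquad u=q\ \text{ on }\partial H.$$

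## 3. The polynomial

**Lemma 1.** *There is a polynomial $Q(x)=\frac12x^TAx+bx_n$, with $A$ symmetric, $\det A=1$ and $C^{-1}I\le A\le CI$, such that $Q=u$ on $\partial H$ and*
$$|u-Q|\le C\qquad\text{for }|x|\ge1.$$

*Proof.* For large $r$, let $v_r$ be the solution in $B_r^+$ with $v_r=u$ on $\partial B_r^+$. Applying (P) to $r^{-2}v_r(rx)$ with $\kappa=\mu$ gives
$$|D^2v_r|\le C,\qquad|D^3v_r|\le C/r\qquad\text{for }|x|\le cr.\tag{3}$$
Since $v_r=q$ on the flat boundary, the second-order Taylor polynomial of $v_r$ at $0$ has the form
$$Q_r(x)=\tfrac12x^TA_rx+b_rx_n,$$
and $Q_r=q$ on $\partial H$. Also $0\le A_r\le CI$ and $\det A_r=1$, so $A_r\ge C^{-1}I$ after enlarging $C$.

By (1) and (3), there is a universal $C_0$ such that
$$|v_r-u-b_rx_n|\le C_0\qquad\text{for }1\le|x|\le2.\tag{4}$$
Both $u$ and $v_r$ are solutions in $B_r^+\setminus\overline B_1$. They agree on its boundary except on the inner hemisphere, where (4) applies. By comparison,
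$$|v_r-u|\le|b_r|+C_0\qquad\text{for }1\le|x|\le r.\tag{5}$$
At $x=2e_n$, (4) and (5) give $2|b_r|-C_0\le|b_r|+C_0$. Thus $|b_r|\le2C_0$.

Now (3) and (5) yield
$$|u-Q_r|\le3C_0+C|x|^3/r\qquad\text{for }1\le|x|\le cr.$$
The coefficients of $Q_r$ are bounded, so $Q_r$ converges along some sequence $r\to\infty$. The limit is the required $Q$. ∎

## 4. The decay

Write $A=S^TS$, with $S$ upper triangular with positive diagonal. Then $S(H)=H$, $\det S=1$, and $S$ and $S^{-1}$ are universally bounded. It therefore suffices to prove the bounds (2) for
$$w(x)=(u-Q)(S^{-1}x).$$
We have $w=0$ on $\partial H$. Outside a ball $B_{R_1}$ of universal radius, $|w|\le C$ and $\frac12|x|^2+w$ is a solution. Put
$$m(\rho)=\sup_{|x|\ge\rho}|w(x)|.$$
Wherever $w$ is smooth outside $B_{R_1}$, the equation $\log\det(I+D^2w)=0$ reads
$$Lw:=a^{ij}\partial_{ij}w=0,\qquad(a^{ij})=\int_0^1(I+tD^2w)^{-1}\,dt.\tag{6}$$

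The next lemma is the usual rescaling argument (compare [2, 7]).

**Lemma 2.** *There is a universal $R\ge2R_1$ such that, for $|x|\ge R$, the function $w$ is smooth and*
$$|D^kw(x)|\le\frac{C_k}{|x|^k}\,m(|x|/2),\qquad|w(x)|\le C\frac{x_n}{|x|}\,m(|x|/2).\tag{7}$$

*Proof.* We use twice the fact that each $x\in H$ is joined to $\partial H$ by an arc in $\partial B_{|x|}\cap\overline H$ of length at most $2x_n$.

Let $w_r(x)=r^{-2}w(rx)$ and $E=\{x\in\overline H:\frac12\le|x|\le2\}$. For $z\in E$ and $0<s\le\frac14$, consider
$$v(x)=\tfrac12|x|^2+s^{-2}\big(w_r(z+sx)-w_r(z)\big).$$
If $r\ge4R_1$, the second term is at most $C(rs)^{-2}$ in absolute value for $|x|\le1$. So once $rs$ exceeds a universal constant, (P) applies to $v$ with $\kappa=\frac14$. It applies in $B_1^+$ if $z_n=0$, and in $B_1$ if $z_n\ge s$.

First take $z_n=0$ and $s=\frac14$. This bounds the derivatives of $w_r$ at all points of $E$ with $x_n\le c/8$. At the remaining points $z\in E$, take $s=c/8$. We obtain $|D^kw_r|\le C_k$ on $E$ for all $r\ge R$, with $R$ universal and independent of $k$.

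Since $\det(I+D^2w_r)=1$, equation (6) for $w_r$ is therefore uniformly elliptic on $E$, and its coefficients are bounded in every $C^k(E)$. Also $w_r=0$ on $\partial H$. The interior and boundary Schauder estimates give
$$|D^kw_r|\le C_k\sup_E|w_r|\le C_kr^{-2}m(r/2)\qquad\text{on }\partial B_1\cap\overline H.$$
This is the first bound in (7) for $|x|=r$. The second follows by integrating $Dw$ along the arc from $x$ to $\partial H$. ∎

**Proof of (2).** Since $m(R_1)\le C$, Lemma 2 gives $|D^2w|\le C|x|^{-2}$. After enlarging $R$, we thus have
$$|a^{ij}-\delta_{ij}|\le C|x|^{-2},\qquad|w|\le C\frac{x_n}{|x|}\qquad\text{for }|x|\ge R.\tag{8}$$
Put $y=x+e_n$, so that $y_n\ge1$ and $|x|\le|y|\le|x|+1$. Define
$$\psi(x)=y_n\big(|y|^{-n}-|y|^{-n-1/2}\big).$$
The identity $\Delta(y_n|y|^{-s})=s(s-n)\,y_n|y|^{-s-2}$ gives $\Delta\psi\le-|y|^{-n-5/2}$. Also $|D^2\psi|\le C|y|^{-n-1}$. Hence, for a larger universal $R\ge2$,
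$$L\psi\le-|y|^{-n-5/2}+C|y|^{-n-3}<0\qquad\text{for }|x|\ge R.$$
Moreover $\psi>0$ for $|x|\ge R$, and $\psi$ has a universal positive lower bound on $\{|x|=R\}$.

Let $r>R$. By (8), with $C$ independent of $r$,
$$|w|\le C\psi+Cx_n/r\qquad\text{on }\partial(B_r^+\setminus\overline B_R).$$
Since $Lw=Lx_n=0$ and $L\psi<0$, the maximum principle gives the same inequality inside. Letting $r\to\infty$, we get
$$|w|\le C\psi\le C|x|^{1-n}\qquad\text{for }|x|\ge R.$$
So $m(\rho)\le C\rho^{1-n}$ for $\rho\ge R$. Substituting this into (7) gives both bounds in (2) for $|x|\ge2R$. ∎

## 5. Smoothness outside $K$

It remains to check that (P) applies near every point of $\overline H\setminus K$. Constants in this section need not be universal.

### Boundary points

Let $x_0\in\partial H\setminus K$, and choose $s>0$ with $\overline B_s(x_0)\cap K=\emptyset$. Let $\ell(x')$ be the affine function tangent to $q$ at $x_0$. Then $u-\ell=q(x'-x_0')$ on $\partial H$. In particular, $u-\ell$ is positive on the equator of the closed hemisphere $\partial B_s(x_0)\cap\overline H$.

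By continuity, $v=u-\ell+Mx_n$ is positive on the whole closed hemisphere when $M$ is large. So (P) applies to $s^{-2}v(x_0+sx)$ for some $\kappa>0$.

### Interior points

Let $x_0\in H\setminus K$, and choose $s>0$ with $\overline B_{2s}(x_0)\subset H\setminus K$. Let $v\ge0$ be $u$ minus a supporting affine function at $x_0$. The set $Z=\{x\in\overline H:v(x)=0\}$ is convex, and it is compact by (1). If $Z=\{x_0\}$, then (P) applies to $s^{-2}v(x_0+sx)$ for some $\kappa>0$, and we are done.

To prove $Z=\{x_0\}$ we adapt Caffarelli's localization argument [1]. We give the details because [1] assumes a positive lower bound for $f$, whereas here $f$ may vanish.

We need two standard volume bounds. Let $U$ be a bounded convex domain, let $g\in C(\overline U)$ be convex, and let $\Lambda>0$.

* (i) If $\det D^2g\ge1$ in $U$, then $|U|\le C(n)(\operatorname{osc}_Ug)^{n/2}$.
* (ii) If $\det D^2g\le\Lambda$ in $U$ and $g=0$ on $\partial U$, then $|U|\ge c(n,\Lambda)(\operatorname{osc}_Ug)^{n/2}$.

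To see these, use John's lemma and a volume-preserving affine map to arrange $B_\rho\subset U\subset B_{n\rho}$. In (i), $g-\frac14|x|^2$ has no interior local maximum, so $\operatorname{osc}g\ge\rho^2/4$. In (ii), $g-\Lambda^{1/n}|x|^2$ has no interior local minimum, so $-\Lambda^{1/n}n^2\rho^2\le g\le0$.

Suppose that $Z\ne\{x_0\}$. Since $q$ is strictly convex, $Z$ meets $\partial H$ in at most one point. Let $a$ be that point, or let $a=x_0$ if there is none. Let $z$ be a point of $Z$ farthest from $a$. Then $z\in H$, so $f\le\Lambda$ in a neighbourhood of $z$, for some $\Lambda>0$. By the choice of $z$,
$$\lambda(x):=(z-a)\cdot(x-z)\le-\tfrac12|x-z|^2\qquad\text{for }x\in Z.$$

For small $\delta,h>0$, consider the convex set
$$U=\{x\in\overline H:\ v(x)<h(1+\lambda(x)/\delta^2)\},$$
which contains $z$. Fix $\delta$ and let $h\to0$. These sets stay bounded by (1), and their limit points lie in
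$$Z\cap\{\lambda\ge-\delta^2\}\subset\overline B_{\sqrt2\,\delta}(z)\cap\{\lambda\le0\}.$$
So we may choose $h=h(\delta)$ such that $U\subset B_{2\delta}(z)$ and $\lambda<\delta^2$ on $U$. In particular, $v<2h$ on $U$.

Apply (ii) on $U$ to $v-h(1+\lambda/\delta^2)$, which equals $-h$ at $z$. Apply (i) to $v$ on $W=B_{2s}(x_0)\cap\{v<2h\}$. This gives
$$|U|\ge ch^{n/2},\qquad|W|\le Ch^{n/2},\tag{9}$$
with $c$ and $C$ independent of small $\delta$.

Fix $\theta\in(0,1)$ with $\theta(|z-x_0|+1)<s$. For $\delta<\frac12$, convexity of $v$ gives
$$(1-\theta)\xi+\theta U\subset W\qquad\text{for every }\xi\in Z\cap B_s(x_0).$$
The set $Z\cap B_s(x_0)$ contains a segment, so for any $N$ we can pick $N$ distinct points $\xi$ in it. When $\delta$ is small, the corresponding $N$ copies of $\theta U$ are disjoint. Then (9) gives $N\theta^nc\le C$, which is false for large $N$.

Hence $Z=\{x_0\}$. This proves $u\in C^\infty(\overline H\setminus K)$ and completes the proof of the Theorem. ∎
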